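# Quantitative rigidity of polynomial-like maps from the Teichmüller distance and from finitely many cycles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *generalized polynomial-like map* is a holomorphic map $f:\bigcup U_i\to U$, where the $U_i$ are finitely many disjoint topological discs compactly contained in the disc $U$, and each $f:U_i\to U$ is proper. We assume that the total degree is at least 2.

Let $h:J(f)\to J(g)$ be a conjugacy between the Julia sets of two such maps. The Teichmüller distance $d_T(h)$ is the infimum of $\log K$ over $K$-quasiconformal conjugacies that extend $h$ to some neighbourhood of $J(f)$. These neighbourhoods may shrink as the infimum is approached.

### Known results

- Prado [Pr], extending Sullivan [S2], proved that $d_T=0$ implies conformal conjugacy for unicritical, off-critically hyperbolic, non-Chebyshev maps.
- Przytycki and Urbański [PU] gave a short proof of Prado's theorem. They also proved that a conjugacy between non-exceptional *tame* rational maps extends conformally or anticonformally if it preserves the moduli of all multipliers. This extends Sullivan's theorem on expanding repellers [S1]. The proof also applies to tame polynomial-like maps (see [In, §2]).
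- Ji and Xie [JX] removed tameness for rational maps. They need only the periodic points in one open subset of the Julia set.
- Finite-data estimates are known for uniformly hyperbolic systems [OH, DDMO]. For expanding circle maps, O'Hare [OH] obtains a smooth conjugacy up to an error $e^{-cN}$ from the exponentially many multipliers of period $N$.

The results in the first three items are qualitative. We prove quantitative versions with no hypothesis of hyperbolicity or tameness, and with any number of critical points.

### Setting

Write $B(x,r)$ for a disc and $J_s$ for the $s$-neighbourhood of $J$. Throughout, $f$ is holomorphic on an open neighbourhood $\Omega$ of a compact set $J\subset\mathbb C$, and:

- **(J1)** $f^{-1}(J)=J$.
- **(J2)** Every nonempty relatively open $A\subset J$ has $f^n(A)=J$ for some $n\ge1$.
- **(J3)** $J$ contains infinitely many repelling cycles.
- **(J4)** For some $c>0$, $\operatorname{cap}(J\cap\overline B(x,t))\ge ct$ for all $x\in J$ and $0<t\le1$.

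Every generalized polynomial-like map satisfies these conditions with $J=J(f)$. Indeed, it is quasiconformally conjugate to a polynomial near its filled Julia set [DH, Ly]. Polynomial Julia sets are uniformly perfect [MR], and uniform perfectness is quasiconformally invariant and equivalent to (J4) [Po]. Rational maps with $\infty\notin J$ and analytic expanding circle maps are further examples.

A *marked map* $(g,h)$ consists of a continuous injection $h:J\to\mathbb C$ and a map $g$ holomorphic near $h(J)$, such that $g\circ h=h\circ f$ and $g^{-1}(h(J))=h(J)$. A family $\mathcal F$ of marked maps is *bounded* if:

- for some $r_0>0$, the maps $g$ are defined and uniformly bounded on the $r_0$-neighbourhoods of $h(J)$;
- the maps $h$ and $h^{-1}$ have a common modulus of continuity $\omega$.

A single marked map is a bounded family. So is the family of all pairs $(hfh^{-1},h|_J)$, where $h$ is a $K$-quasiconformal homeomorphism of $\mathbb C$ fixing $0$ and $1$ for which $hfh^{-1}$ is holomorphic on $h(\Omega)$.

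A *$\tau$-conjugacy of size $(s,C)$* is an injective holomorphic or antiholomorphic map $H:J_s\to\mathbb C$ with $C^{-1}\le|DH|\le C$, such that $g\circ H$ is defined and
$$|g\circ H-H\circ f|\le\tau\quad\text{on }J_s\cap f^{-1}(J_s).$$

Let $\delta(h)$ be the infimum of $\log K$ over all open sets $W$ meeting $J$ and all $K$-quasiconformal embeddings $Q:W\to\mathbb C$ with $Q=h$ on $W\cap J$. The set $W$ may be arbitrarily small, and $Q$ need not be a conjugacy. Thus $\delta(h)\le d_T(h)$.

### New results

**Theorem A.** *Let $\mathcal F$ be bounded and $0<\theta<1$. There are $s,C,\delta_0>0$ such that every $(g,h)\in\mathcal F$ with $\delta=\delta(h)\le\delta_0$ has a holomorphic $C\delta^\theta$-conjugacy $H$ of size $(s,C)$ satisfying $|H-h|\le C\delta^\theta$ on $J$.*

The case $\delta=0$ gives Prado's theorem for all generalized polynomial-like maps. The new content is the estimate on a neighbourhood of fixed size.

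Call a repelling periodic point $p\in J$ *regular* if it is not in the forward orbit of a critical point. Such points exist by (J3). A *branch of order $n$* is a germ at $p$ of an inverse of $f^n$. We call $f$ *non-linear* if, for some regular $p$, there are branches $\varphi$ with $\varphi(p)$ arbitrarily close to $p$ that are not affine in the Koenigs coordinate at $p$. This is a form of Sullivan's condition. It holds whenever some critical point in $J$ has an infinite orbit (Lemma 4), so in particular for every polynomial-like map that is not tame.

For a cycle $\gamma\ni x$ of period $n$, put $\chi_f(\gamma)=\frac1n\log|(f^n)'(x)|$.

**Theorem B.** *Let $f$ be non-linear, $\mathcal F$ bounded and $\eta>0$. There are $s,c,C>0$ and, for each large $N$, a set $\Gamma_N$ of at most $CN$ repelling cycles of period at most $CN$, with the following property. If $(g,h)\in\mathcal F$ satisfies*
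$$|\chi_g(h(\gamma))-\chi_f(\gamma)|\le e^{-N}\tag{1}$$
*for all $\gamma\in\Gamma_N$, then it has an $e^{-cN}$-conjugacy $H$ of size $(s,C)$ with $|H-h|\le\eta$ on $J$.*

So linearly many cycles, known only approximately, determine the map with exponential accuracy.

**Corollary C.** *Let $f$ be non-linear and let $(g,h)$ be any marked map. If $h$ preserves the modulus of the multiplier of every repelling cycle of $f$, then $h$ extends to a conformal or anticonformal conjugacy near $J$.*

**Theorem D (optimality).** *There are a non-linear generalized polynomial-like map $f$ and a bounded family for which:*

1. *Theorem A fails for $\theta=1$, even with $d_T$ in place of $\delta$.*
2. *For all $s,C$ there is $C'$ with the following property. For any $N\ge1$ cycles, some member of the family has the same complex multipliers as $f$ on these cycles, yet has no $e^{-C'N}$-conjugacy of size $(s,C)$ within $1/100$ of $h$ on $J$.*

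The cycles we use are the "adjoint sequences" of homoclinic orbits from [JX]. The idea of recovering a coordinate from the derivative of a non-affine branch goes back to [S1]. Lemma 4 adapts an argument of [Pr].

We use the theorems of Koenigs and Koebe, and the following classical facts (see [Ah, Ra]).

**(QC)** $K$-quasiconformal maps are locally $1/K$-Hölder. Those with values in $\mathbb C$ and with two prescribed distinct values at two given points form a compact family. If $K\le2$, a $K$-quasiconformal homeomorphism of $\mathbb C$ fixing two given points is within $O(\log K)$ of the identity on a given disc.

**(TC)** *Two-constants theorem.* For each $c>0$ there is $\vartheta\in(0,1)$ with the following property. Suppose that $Y\subset\overline B(x,t/4)$ is compact with $\operatorname{cap}Y\ge ct$. If $F$ is holomorphic with $|F|\le m$ on $B(x,t)$ and $|F|\le\varepsilon\le m$ on $Y$, then $|F|\le\varepsilon^\vartheta m^{1-\vartheta}$ on $B(x,t/2)$.

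All constants below are uniform over the bounded family $\mathcal F$.

## 2. Two compactness lemmas

By the theorems of Arzelà–Ascoli and Montel, any sequence $(g_k,h_k)$ in $\mathcal F$ has a subsequence along which $h_k\to h_\infty$ uniformly and $g_k\to g_\infty$ uniformly near $h_\infty(J)$. The map $h_\infty$ is injective, and $g_\infty h_\infty=h_\infty f$. The set $J$ is perfect, and $f$ is nonconstant near each point of $J$ by (J2). Hence $g_\infty$ is nonconstant near each point of $h_\infty(J)$.

**Lemma 1.** *For $x\in J$, the local degrees satisfy $\deg_{h_\infty(x)}g_\infty\le\deg_xf$. Consequently, if $(f^n)'(x)\ne0$, then $\inf_{\mathcal F}|(g^n)'(h(x))|>0$.*

*Proof.* Let $d=\deg_xf$ and $e=\deg_{h_\infty(x)}g_\infty$. Choose a neighbourhood $A$ of $x$ in $J$ on which $f$ is at most $d$-to-one. Choose a small disc $B$ about $h_\infty(x)$ with $B\cap h_k(J)\subset h_k(A)$ for large $k$.

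By Rouché's theorem there is a disc $B'$ about $h_\infty(f(x))$ all of whose points have $e$ preimages in $B$ under $g_k$, for large $k$. As $B'\cap h_k(J)$ is infinite, one of its points has $e$ distinct preimages in $B$. They lie in $h_k(A)$, so $e\le d$. The second assertion follows by the chain rule and compactness. ∎

**Lemma 2.** *Given $R,M>0$ there is $c_1>0$ with the following property. Let $x\in J$ and $(g,h)\in\mathcal F$. If $F$ is holomorphic on $B(x,R)$, $|F|\le M$, and $|F-h|\le c_1$ on $J\cap B(x,R)$, then $|F'(x)|\ge c_1$.*

*Proof.* Otherwise, passing to a limit, we obtain $x\in J$ and a holomorphic $F$ with $F=h_\infty$ on $J\cap B(x,R)$ and $F'(x)=0$. This $F$ is nonconstant. By (J2) there are $n$ and $y\in J\cap B(x,R)$ with $F'(y)\ne0$ and $f^n(y)=x$.

The identity $F\circ f^n=g_\infty^n\circ F$ holds on $J$ near $y$, hence on a neighbourhood of $y$. Lemma 1 gives $\deg_xF\cdot\deg_yf^n\le\deg_yf^n$, a contradiction. ∎

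## 3. From one disc to the whole Julia set

**Proposition 3.** *Let $D$ be a disc centred on $J$, and let $M_0,\eta>0$. There are $n\ge1$ and $r\in(0,1)$ such that, for each $s\in(0,r/2]$, there are $s_1,C,\tau_0>0$ with the following property.*

*Let $(g,h)\in\mathcal F$, $E\subset J$ and $0\le\varepsilon\le\tau\le\tau_0$. Let $H_0$ be holomorphic on $D$ with $|H_0'|\le M_0$. Assume:*

- **(i)** *$|H_0-h|\le\varepsilon$ on $D\cap f^{-n}(E\cup f(E))$.*
- **(ii)** *For each $x\in J$, every holomorphic $F$ on $B(x,r)$ with $|F|\le1$, and with $|F|\le\varepsilon$ on $E\cap B(x,r)$, satisfies $|F|\le\tau$ on $B(x,s)$.*

*Then there is a holomorphic $C\tau$-conjugacy $H$ of size $(s_1,C)$ with $|H-h|\le C\tau$ on $E$ and $|H-h|\le\eta$ on $J$.*

*Proof.* We decrease $\tau_0<1$ as needed. Taking $F\equiv1$ in (ii) shows that $E$ meets $B(x,r)$ for every $x\in J$.

**Step 1: local maps.** Choose $n$ with $f^n(J\cap D)=J$. Choose $t>0$ such that, for all $(g,h)\in\mathcal F$, $z\in h(J)$ and $k\le n$, the iterate $g^k$ maps $B(z,(M_0+1)t)$ into $B(g^k(z),r_0/2)$.

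By compactness, $J$ is covered by finitely many discs $B_i$ ($i\ge1$), centred on $J$, for which there are domains $W_i\subset D$ of diameter less than $t$ with $f^n:W_i\to4B_i$ proper. Let $R$ be the least radius of the $B_i$. We will take $r\le R$.

Each $W_i$ then contains a point $\zeta_i\in f^{-n}(E)$. By (i), if $\tau_0<t$, we have $H_0(W_i)\subset B(h(\zeta_i),(M_0+1)t)$. So we may define, counting preimages with multiplicity,
$$H_i(z)=\frac1{\deg(f^n|W_i)}\sum_{\zeta\in W_i,\ f^n(\zeta)=z}g^n(H_0(\zeta)),\qquad z\in4B_i.$$
This average is holomorphic, including at critical values. It takes values in a disc of radius $r_0/2$ centred on $h(J)$.

For $z\in J$, each $\zeta$ in the sum lies in $J$ and satisfies $g^n(h(\zeta))=h(z)$. Hence there is $C_1$, independent of $r$ and $s$, such that
$$|H_i-h|\le C_1\varepsilon\ \text{ on }(E\cup f(E))\cap4B_i,\qquad |H_i|,|H_i'|,|H_i''|\le C_1\ \text{ on }3B_i.\tag2$$

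**Step 2: choice of $r$.** Put $\beta=2C_1r+\omega(r)$. If $\tau_0\le r$, then (2) and the $r$-density of $E$ give
$$|H_i-h|\le\beta\quad\text{on }J\cap2B_i.\tag3$$
Take $c_1$ from Lemma 2 for $R$ and $C_1$, and put $R_1=\min(R,c_1/(4C_1))$. Fix smooth functions $\xi_i$, compactly supported in $B_i$, with $\sum\xi_i=1$ near $J$. Now fix $r\le R_1/4$ so small that:

- $\beta\le\min(c_1,\eta/2)$, and $\sum\xi_i=1$ on $J_r$;
- $f(B(x,r))\subset B(f(x),R)$ for all $x\in J$;
- $|h(x)-h(x')|\le4\beta$ implies $|x-x'|\le R_1/4$.

By (2), (3) and Lemma 2, for $x\in J\cap B_i$ we have
$$|H_i'(x)|\ge c_1,\qquad |H_i'-H_i'(x)|\le c_1/4\ \text{ on }B(x,R_1).\tag4$$

**Step 3: gluing.** If $x\in J\cap2B_i\cap2B_j$, then (2) and (ii) give $H_i-H_j=O(\tau)$ on $B(x,s)$. Put $G=\sum\xi_jH_j$. For $x\in J\cap2B_i$, both
$$G-H_i=\sum_j\xi_j(H_j-H_i)\quad\text{and}\quad\bar\partial G=\sum_j(H_j-H_i)\bar\partial\xi_j$$
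are therefore $O(\tau)$ on $B(x,s)$. The function
$$H(z)=G(z)-\frac1\pi\int_{J_s}\frac{\bar\partial G(\zeta)}{z-\zeta}\,dA(\zeta)$$
is holomorphic on $J_s$, and
$$H-H_i=O(\tau)\ \text{ on }B(x,s)\qquad(x\in J\cap2B_i).\tag5$$
With (2) and (3), this gives both bounds on $H-h$. By (4), (5) and Cauchy's estimate, for small $\tau_0$,
$$|H'-H_i'(x)|\le c_1/2\ \text{ on }B(x,s/2)\qquad(x\in J\cap B_i).$$
So $|H'|$ is bounded above and below on each disc $B(x,s/2)$, and $H$ is injective on each of them.

**Step 4: the conjugacy equation.** Let $x\in J\cap B_i$ and $f(x)\in B_j$. The function $g\circ H_i-H_j\circ f$ is holomorphic and uniformly bounded on $B(x,r)$. By (2) it is $O(\varepsilon)$ on $E\cap B(x,r)$, so by (ii) it is $O(\tau)$ on $B(x,s)$.

Choose $s_1\le s/4$ with $f(B(x,s_1))\subset B(f(x),s)$ for all $x\in J$. Then (5) gives $g\circ H-H\circ f=O(\tau)$ on $J_{s_1}$.

**Step 5: injectivity.** Suppose $H(z)=H(z')$, where $z\in B(x,s_1)$, $z'\in B(x',s_1)$ and $x,x'\in J$. By (2), (3) and (5), this common value is within $2\beta$ of both $h(x)$ and $h(x')$. Hence $|x-x'|\le R_1/4$.

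Choose $i$ with $x\in B_i$. Then $x'\in2B_i$ and $z,z'\in B(x,R_1)$. By (4) and (5),
$$\tfrac34c_1|z-z'|\le|H_i(z)-H_i(z')|=O(\tau).$$
For small $\tau_0$ both points therefore lie in $B(x,s/2)$, so $z=z'$. ∎

## 4. Branches and Koenigs coordinates

Fix a regular point $p$. Its iterated preimages are dense in $J$ by (J2), and each of them is $\varphi(p)$ for some branch $\varphi$. We write compositions of branches as products.

Let $\varphi$ be a branch of order $n$. By Lemma 1, the inverse $\tilde\varphi$ of $g^n$ sending $h(p)$ to $h(\varphi(p))$ is defined and uniformly bounded on a disc whose radius is independent of $(g,h)\in\mathcal F$. By equicontinuity, $h\varphi=\tilde\varphi h$ on a uniform neighbourhood of $p$ in $J$.

Choose a branch $\varphi_0$ fixing $p$ whose derivative $\lambda=\varphi_0'(p)$ satisfies $|\lambda|\le1/4$. Put $\tilde\lambda=\tilde\varphi_0'(h(p))$ and
$$\mathcal F_0=\{(g,h)\in\mathcal F:\ |\tilde\lambda|\le1/2\}.$$
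On $\mathcal F_0$, the number $|\tilde\lambda|$ is bounded away from $0$ and $1$. So the Koenigs coordinates $\tilde\kappa=\lim\tilde\lambda^{-k}(\tilde\varphi_0^k-h(p))$ are univalent on discs of uniform radius. Let $\kappa$ be the Koenigs coordinate of $f$ at $p$.

Choose small discs $\tilde\Delta$ and then $\Delta$, centred at $0$ and independent of $(g,h)\in\mathcal F_0$. We require that $\tilde\kappa^{-1}$ on $\tilde\Delta$ and $\kappa^{-1}$ on $\Delta$ are univalent, with derivatives of modulus between $1/2$ and $2$. We write all maps in these coordinates. Taking $\Delta$ small enough, we have
$$h(J\cap\Delta)\subset\tfrac14\tilde\Delta,\qquad h(\lambda z)=\tilde\lambda h(z)\quad(z\in J\cap\Delta).$$

Call a branch $\varphi$ *admissible* if, for all members of $\mathcal F_0$, the germs $\varphi$ and $\tilde\varphi$ extend to inverse branches $\Delta\to\frac12\Delta$ and $\tilde\Delta\to\frac12\tilde\Delta$, with $h\varphi=\tilde\varphi h$ on $J\cap\Delta$. We record three properties.

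- The branch $\varphi_0$ is admissible, and so are compositions of admissible branches.
- If a branch $\varphi$ has $\varphi(0)\in\frac14\Delta$, then $\varphi\varphi_0^k$ is admissible for large $k$. Hence the closure of
$$\mathcal P=\{w(0):w\text{ admissible}\}\subset J$$
contains $J\cap\frac14\Delta$.
- Admissible branches uniformly contract the hyperbolic metric of $\Delta$. By Koebe's theorem, $\varphi''/\varphi'$ and $\tilde\varphi''/\tilde\varphi'$ are bounded on $\frac34\Delta$ and $\frac34\tilde\Delta$, independently of $\varphi$.

**Lemma 4.** *If a critical point $c\in J$ has an infinite orbit, then $f$ is non-linear.*

*Proof.* Suppose not. Then there is a neighbourhood $D$ of $p$ such that all branches with $\varphi(p)\in D$ are affine in the coordinate $\kappa$. Choose $n$ with $f^n(J\cap D)=J$. Choose $k\ge1$ such that $f^n$ is unramified at every preimage of $f^k(c)$. Take $y,y'\in J\cap D$ with $f^n(y)=f^k(c)$ and $f^n(y')=c$.

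On a small disc about $y'$ define $T=f^{-n}\circ f^{n+k}$, with $T(y')=y$. This map is nonconstant, and $T'(y')=0$. Take a branch $\varphi$ of order at least $n+k$ with $\varphi(p)$ very close to $y'$. Then $T\varphi$ is also a branch, and both $\varphi$ and $T\varphi$ are affine. So $T$ is affine in the coordinate $\kappa$, a contradiction. ∎

## 5. Proof of Theorem A

Suppose $\delta(h)<\log K<\log2$. Let $Q:W\to\mathbb C$ be a $K$-quasiconformal local extension of $h$. Choose a branch $\varphi$, of order $m$, with $\varphi(p)\in W$. By Lemma 1, $Q_1=g^mQ\varphi$ is a $K$-quasiconformal embedding near $p$. It agrees with $h$ on $J$ there.

Take $x\in J\setminus\{p\}$ near $p$. By (QC), the nonzero distances $|h(\varphi_0^k(x))-h(p)|$ are $O(|\lambda|^{k/K})$. Their successive ratios tend to $|\tilde\lambda|$. Hence $|\tilde\lambda|\le|\lambda|^{1/K}\le1/2$, and $(g,h)\in\mathcal F_0$.

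Work in Koenigs coordinates, and fix $z_1\in J\cap\Delta\setminus\{0\}$. The maps $z\mapsto\tilde\lambda^{-k}Q_1(\lambda^kz)$ are $K$-quasiconformal on discs exhausting $\mathbb C$. For large $k$ they equal $h$ on $J\cap\Delta$. By (QC), a subsequence converges to a $K$-quasiconformal homeomorphism of $\mathbb C$ that equals $h$ on $J\cap\Delta$.

The number $\ell=h(z_1)/z_1$ is nonzero and uniformly bounded. Dividing the limit map by $\ell$ and using (QC) gives $h(z)-\ell z=O(\log K)$. Letting $\log K$ decrease to $\delta=\delta(h)$, we obtain
$$h(z)-\ell z=O(\delta)\qquad(z\in J\cap\Delta).$$
Thus $H_0=\tilde\kappa^{-1}(\ell\kappa)$ is defined on a fixed disc $D$ about $p$, has uniformly bounded derivative, and is within $\varepsilon=O(\delta)$ of $h$ on $J\cap D$.

We apply Proposition 3 with $E=J$, and must check (ii). By (J4), we can apply (TC) at the scales $r,r/2,\dots,2^{1-k}r$ with one exponent $\vartheta$. This gives
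$$|F|\le\varepsilon^{1-(1-\vartheta)^k}\quad\text{on }B(x,2^{-k}r).$$
Choose $k$ with $1-(1-\vartheta)^k\ge\theta$. Then (ii) holds with $s=2^{-k}r$ and $\tau=\varepsilon^\theta$. For small $\delta_0$, Proposition 3 gives the theorem. ∎

## 6. Locating a point from a bounded number of cycles

Now let $f$ be non-linear, and take $p$ as in that definition. There is a non-affine admissible branch $a_0$. As $\mathcal P$ is infinite, some admissible $b$ has $a_0''(b(0))\ne0$. By the chain rule, one of $b$ and $a_0b$ has nonzero second derivative at $0$. So we may fix an admissible $a$ with
$$\alpha=a''(0)/a'(0)\ne0.$$
Put $\tilde\alpha=\tilde a''(0)/\tilde a'(0)$. This is uniformly bounded.

Let $N$ be large and put $\sigma=e^{-N/21}$. To *test* a cycle means to include it in $\Gamma_N$, so that we may assume (1) for it. The tested cycles will never depend on $(g,h)$.

We always test the cycle of $p$. Then $|\tilde\lambda|=|\lambda|\exp(O(e^{-N}))$. Hence $(g,h)\in\mathcal F_0$, and $|\tilde\lambda|^j\asymp|\lambda|^j$ for $j=O(N)$.

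**Proposition 5.** *There is $C_0$ such that, for large $N$, testing $O(1)$ repelling cycles of period $O(N)$ yields a map $L(z)=\ell z$ or $L(z)=\ell\bar z$ with $|\ell|\le C_0$, depending only on $(g,h)$ and $N$, with the following property.*

*Fix $M\ge1$, and let $N$ be large in terms of $M$. Let $w$ be admissible, of order at most $MN$, with $|w'(0)|\ge\sigma/M$. Put $y=w(0)$. Then testing $O(1)$ further repelling cycles of period $O_M(N)$ gives*
$$h(y)=L(y)+O_M(\sigma).$$

*Proof.* All branches below are admissible and have order $O(N)$. For $y=w(0)$ write $\tilde y=h(y)=\tilde w(0)$.

**Step 1: derivatives of branches.** Given $\varphi$, the contraction $\varphi_0^{2N}\varphi$ has a fixed point $x\in J$, which is a repelling periodic point of $f$ of period $O(N)$. The point $h(x)$ is fixed by $\tilde\varphi_0^{2N}\tilde\varphi$. Both $x$ and $h(x)$ are $O(4^{-N})$. Testing the cycle of $x$ gives
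$$\log|\tilde\lambda^{2N}\tilde\varphi'(h(x))|=\log|\lambda^{2N}\varphi'(x)|+O(Ne^{-N}).$$
By the Koebe bound, and since $Ne^{-N}=O(\sigma^{20})$,
$$\log|\tilde\varphi'(0)|=\log|\varphi'(0)|+O(\sigma^{20}).\tag6$$
We call this *testing $\varphi$*.

**Step 2: one projection of a point.** Fix $j$ with $|\lambda|^j\asymp\sigma^{10}$. For any $w$, test $a$, $\varphi_0^jw$ and $a\varphi_0^jw$. By the chain rule and (6),
$$\log\left|\frac{a'(\lambda^jy)}{a'(0)}\right|=\log\left|\frac{\tilde a'(\tilde\lambda^j\tilde y)}{\tilde a'(0)}\right|+O(\sigma^{20}).$$
Expand to first order and divide by $|\lambda|^j$. With $u=\alpha\lambda^j/|\lambda|^j$ and $\tilde u=\tilde\alpha\tilde\lambda^j/|\lambda|^j$, we get
$$\operatorname{Re}(uy)=\operatorname{Re}(\tilde u\tilde y)+O(\sigma^{10}).\tag7$$
No lower bound on $|w'(0)|$ is needed here.

**Step 3: further projections.** Fix $i$ with $|\lambda|^i\asymp\sigma^4$. Put
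$$v=u\lambda^i/|\lambda|^i,\qquad\tilde v=\tilde u\tilde\lambda^i/|\lambda|^i,\qquad Z=vy,\qquad\tilde Z=\tilde v\tilde y.$$
Then $|v|=|\alpha|$ and $\tilde v=O(1)$, and neither depends on $w$. Applying (7) to $\varphi_0^iw$ gives
$$\operatorname{Re}Z=\operatorname{Re}\tilde Z+O(\sigma^4).\tag8$$

For a branch $b$, put $e_b=b'(0)/|b'(0)|$ and $\tilde e_b=\tilde b'(0)/|\tilde b'(0)|$. Suppose $|b'(0)|\gtrsim\sigma^2$. Test $b$, apply (7) to $b\varphi_0^iw$ and to $b$, and subtract. By Koebe's theorem,
$$b(\lambda^iy)-b(0)=b'(0)\lambda^i\,(y+O(\sigma^4)),$$
and likewise for $\tilde b$. Dividing by $|b'(0)||\lambda|^i\gtrsim\sigma^6$ and using (6), we get
$$\operatorname{Re}(e_bZ)=\operatorname{Re}(\tilde e_b\tilde Z)+O(\sigma^4).\tag9$$
Each pair $(b,w)$ requires a bounded number of tests.

**Step 4: the case where $J\cap\Delta$ lies in no line through $0$.** We claim that $e_b$ takes infinitely many values as $b$ ranges over all admissible branches.

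Otherwise $a'(y)/|a'(y)|=e_{aw}/e_w$ takes finitely many values on $\mathcal P$. By continuity it is constant on $J$ near $0$. Then $\operatorname{Im}(\alpha\lambda^kz)=O(|\lambda|^{2k})$ for all $z\in J\cap\Delta$. If $\zeta$ is a limit point of $(\lambda/|\lambda|)^k$, it follows that $\operatorname{Im}(\alpha\zeta z)=0$ on $J\cap\Delta$. This is a contradiction.

Independently of $N$, fix $b_1,b_2,b_3$ such that the unit vectors $n_k=\overline{e_{b_k}}$ are pairwise linearly independent over $\mathbb R$. Put $\tilde n_k=\overline{\tilde e_{b_k}}$. Also fix $w_1,w_2$ such that $y_1=w_1(0)$ and $y_2=w_2(0)$ are linearly independent over $\mathbb R$. This is possible because $\lambda(J\cap\Delta)\subset\overline{\mathcal P}$.

Let $T$ be the real-linear map with $TZ_1=\tilde Z_1$ and $TZ_2=\tilde Z_2$. Its norm is bounded. Since $\operatorname{Re}(eZ)$ is the scalar product of $\bar e$ and $Z$, relation (9) for the six fixed pairs gives
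$$T^{\mathsf t}\tilde n_k=n_k+O(\sigma^4)\qquad(k=1,2,3).\tag{10}$$
In particular,
$$\det T\cdot\det(\tilde n_1,\tilde n_2)=\det(n_1,n_2)+O(\sigma^4).$$
Both factors on the left are bounded, so both are bounded away from zero. Hence $S=(T^{\mathsf t})^{-1}$ is bounded, and $|Sn_k|=1+O(\sigma^4)$.

A quadratic form on $\mathbb R^2$ is determined, linearly, by its values at three pairwise independent vectors. Therefore $S^{\mathsf t}S=I+O(\sigma^4)$, and $T=T_0+O(\sigma^4)$ for some orthogonal map $T_0$. From $|\tilde v\tilde y_1|=|Z_1|+O(\sigma^4)$ we get $|\tilde v|\gtrsim1$. Define
$$L(z)=T_0(vz)/\tilde v.$$

For a general $w$, apply (9) to $(b_1,w)$ and $(b_2,w)$. By (10), the scalar products of $\tilde Z-TZ$ with $\tilde n_1$ and $\tilde n_2$ are $O(\sigma^4)$. These two vectors are uniformly independent, so $\tilde Z=T_0Z+O(\sigma^4)$. That is, $\tilde y=L(y)+O(\sigma^4)$.

**Step 5: the case where $J\cap\Delta$ lies in a line through $0$.** Rotate $\kappa$ so that this line is $\mathbb R$. Admissible branches map $J\cap\Delta$ into itself, and $0$ is not isolated in $J$, so their Taylor coefficients are real. Thus $\lambda,\alpha,v$ and $Z$ are real, and $e_b=\pm1$.

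Fix $w_1$ with $y_1=w_1(0)\ne0$, and define $L(z)=(\tilde y_1/y_1)z$. It suffices to prove
$$\tilde y/\tilde y_1=y/y_1+O(\sigma).\tag{11}$$

Put $\nu_b=\tilde e_b/e_b$. Relations (8) and (9) become
$$\operatorname{Re}\tilde Z=Z+O(\sigma^4),\qquad\operatorname{Re}\big((\nu_b-1)\tilde Z\big)=O(\sigma^4).\tag{12}$$
Fix $l$ with $|\lambda|^l\asymp\sigma$, and consider the five branches
$$a,\qquad\varphi_0^lw,\qquad a\varphi_0^lw,\qquad\varphi_0^lw_1,\qquad a\varphi_0^lw_1.$$
Each has derivative of modulus $\gtrsim\sigma^2$ at $0$. For each of them, in the role of $b$, make the tests that give (12) for both $w$ and $w_1$. In particular $|\tilde Z_1|\gtrsim1$. There are two alternatives.

*Suppose one of the five has $|\nu_b-1|\ge\sigma^2$.* Put $\zeta=(\nu_b-1)/|\nu_b-1|$. By (12), both $\zeta\tilde Z$ and $\zeta\tilde Z_1$ have real part $O(\sigma^2)$. So their ratio $t=\tilde y/\tilde y_1$ is bounded and has imaginary part $O(\sigma^2)$. Taking real parts in $\tilde Z=t\tilde Z_1$ gives $Z=tZ_1+O(\sigma^2)$. This proves (11).

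*Suppose all five have $|\nu_b-1|<\sigma^2$.* By (6), each of them satisfies $\tilde b'(0)=b'(0)(1+O(\sigma^2))$. The chain rule gives
$$\frac{\tilde a'(\tilde\lambda^l\tilde y)}{\tilde a'(0)}=\frac{a'(\lambda^ly)}{a'(0)}+O(\sigma^2).$$
Expanding to first order, we get
$$\frac{\tilde\alpha\tilde\lambda^l}{\alpha\lambda^l}\,\tilde y=y+O(\sigma).$$
The same relation holds for $y_1$. Dividing one by the other proves (11). ∎

## 7. Proofs of Theorem B and Corollary C

Choose a disc $D$ about $p$ such that $\kappa(\overline D)\subset\frac14\Delta$ and $C_0\kappa(D)\subset\frac14\tilde\Delta$. With $L$ from Proposition 5, the map $H_0=\tilde\kappa^{-1}L\kappa$ is defined on $D$, and $|DH_0|\le4C_0$.

If $L$ is antilinear, we will apply Proposition 3 to $\overline{H_0}$ and to the marked map $(z\mapsto\overline{g(\bar z)},\ \bar h)$. Accordingly, take $n$ and $r$ from Proposition 3 for $D$, $4C_0$, $\eta$ and the union of $\mathcal F$ with its complex conjugate family.

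### Proof of Theorem B

**Step 1: points of Cantor sets.** Choose admissible branches $\rho_1,\rho_2$ whose images have disjoint closures. For instance, take two branches with different values at $0$ and precompose them with a high power of $\varphi_0$. Their limit set $X\subset J\cap\frac12\Delta$ is a conformal Cantor set. It has positive Hausdorff dimension, hence positive capacity.

Fix an admissible $\psi$. We claim that for each $y\in\psi(X)$, testing $O(1)$ cycles of period $O(N)$ gives
$$h(y)=L(y)+O(\sigma),\tag{13}$$
with constants independent of $y$.

There is a sequence $(i_k)$ such that $y\in w_k(X)$ for all $k$, where $w_k=\psi\rho_{i_1}\cdots\rho_{i_k}$. Let $w$ be the first $w_k$ with $|w_k'(0)|\le\sigma$. Uniform contraction shows that its order is $O(N)$, and the Koebe bound shows that $|w'(0)|\asymp\sigma$. Testing $w$ gives $|\tilde w'(0)|\asymp\sigma$. By Koebe's theorem, both $y-w(0)$ and $h(y)-\tilde w(0)$ are $O(\sigma)$. Proposition 5 now gives (13).

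**Step 2: interpolation nodes.** Choose finitely many branches $\psi_k$ of positive order such that the points $x_k=\psi_k(p)$ are $r/8$-dense in $J$. Put $Y_k=\psi_k\varphi_0^m(X)$, where $m$ is large and independent of $N$. Then $Y_k\subset J\cap B(x_k,r/8)$, and $Y_k$ has positive capacity.

The map $f^n$ is unramified over $x_k$ and over $f(x_k)$. So, for large $m$, the set $f^{-n}(Y_k\cup f(Y_k))$ is the union of the sets $\psi\varphi_0^m(X)$, where $\psi$ runs through a finite list of branches independent of $m$. For large $m$, those that meet $D$ have $\psi(p)\in\overline D$, and for them $\psi\varphi_0^m$ is admissible. Fix such an $m$. Then Step 1 applies, with uniform constants, to all points of $D\cap f^{-n}(Y_k\cup f(Y_k))$.

In each $Y_k$ choose $N$ points that maximize the modulus of the Vandermonde determinant (Fekete points). By maximality, the associated Lagrange basis polynomials have modulus at most $1$ on $Y_k$. Let $E$ be the union of these sets of points.

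The set $D\cap f^{-n}(E\cup f(E))$ has $O(N)$ points. Let $\Gamma_N$ consist of the cycles tested to construct $L$ and to obtain (13) at these points. There are $O(N)$ of them, each of period $O(N)$. Hypothesis (i) of Proposition 3 then holds with $\varepsilon=C_2\sigma$ for a constant $C_2\ge1$.

**Step 3: hypothesis (ii).** Let $x\in J$ and let $F$ be as in (ii). Some $Y_k$ lies in $B(x,r/4)$. The Taylor polynomial $P$ of $F$ at $x$ of degree $N-1$ satisfies $|F-P|\le2\cdot4^{-N}\le\varepsilon$ on that disc. So $|P|\le2\varepsilon$ at the $N$ nodes in $Y_k$. Lagrange interpolation gives $|P|\le2N\varepsilon$ on $Y_k$, and hence $|F|\le3N\varepsilon$ on $Y_k$.

By (TC), hypothesis (ii) holds with $s=r/2$ and $\tau=(3N\varepsilon)^\vartheta$, where $\vartheta>0$ is independent of $N$ and $x$. This $\tau$ is exponentially small in $N$, so Proposition 3 proves the theorem. ∎

### Proof of Corollary C

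Take $\mathcal F=\{(g,h)\}$. Condition (1) holds for every repelling cycle and every $N$. Proposition 5 therefore gives maps $L_N$ with $L_N(y)\to h(y)$ for each $y\in\mathcal P$. A subsequence converges to a linear or antilinear map $L$ of norm at most $C_0$. By continuity, $h=L$ on $J\cap\frac14\Delta$.

Apply Proposition 3 with $E=J$ and $\varepsilon=\tau=0$. Hypothesis (ii) is the identity theorem. ∎

Non-linearity cannot be omitted. Consider the two maps onto the unit disc whose inverse branches are $\{z/4,\ \frac12+z/8\}$ and $\{z/4,\ \frac12+iz/8\}$. Corresponding multipliers have equal moduli. But one fixed point has multiplier $8$ for the first map and $-8i$ for the second, so the conjugacy has no conformal or anticonformal extension.

## 8. Proof of Theorem D

Let $\mathbb D$ be the unit disc. Let $f$ be the generalized polynomial-like map onto $\mathbb D$ with inverse branches
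$$\psi_0(z)=\frac z4,\qquad\psi_1(z)=\frac12+\frac z8+\frac{z^2}{64}.$$
The Koenigs coordinate at $p=0$ is the identity, and the branches $\psi_0^k\psi_1$ show that $f$ is non-linear. We have $\{0,x_*\}\subset J\subset[0,x_*]$, where $x_*<0.6$ is the fixed point of $\psi_1$.

Let $P$ be a polynomial with $P(0)=0$ and $\|P\|:=\sup_{2\mathbb D}|P|<1/100$. Let $g_P$ have inverse branches $\tilde\psi_0=\psi_0$ and $\tilde\psi_1=\psi_1+P$, and let $h_P$ be the conjugacy that preserves itineraries. On $\mathbb D$ we have $\operatorname{Re}\tilde\psi_i'\ge1/12$ and $|\tilde\psi_i'|\le1/4$. The two images lie in $B(0,\frac14)$ and $B(\frac12,0.16)$. It follows that the pairs $(g_P,h_P)$ form a bounded family.

Fix a size $(s,C)$. We may decrease $s$, so assume $s\le1/100$ and $Cs\le1/100$.

**Claim.** *If $(g_P,h_P)$ has a $\tau$-conjugacy $H$ of size $(s,C)$ within $1/100$ of $h_P$ on $J$, then $\sup_{J_s}|P|\le C_3\tau$, where $C_3$ depends only on $s$.*

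Replacing $H(z)$ by $H(\bar z)$ if necessary, we may assume that $H$ is holomorphic. Since $H$ is close to $h_P$, it maps $J_s$ into $\mathbb D$, and it maps $\psi_i(J_s)\subset J_s$ into the component $\tilde\psi_i(\mathbb D)$ of the domain of $g_P$. Hence
$$|H\psi_i-\tilde\psi_iH|\le\tau\quad\text{on }J_s\qquad(i=0,1).$$

For $i=0$ this says $|H(z/4)-H(z)/4|\le\tau$. Cauchy's estimates for the Taylor coefficients at $0$ give $H(z)=H'(0)z+O(\tau)$ on $B(0,s/2)$. Applying the relation a fixed number of times extends this estimate to $J_s$.

For $i=1$ and $z=0$ we now get $H'(0)=1+O(\tau)$. So $H=\mathrm{id}+O(\tau)$ on $J_s$. The relation for $i=1$ then gives $P=O(\tau)$ on $J_s$, which proves the claim.

**Part 1.** Take $P=t_kz^k$ with $t_k=2^{-k}/200$, and put $\varepsilon_k=t_k(x_*+s/2)^k$. We show that $d_T(h_P)=O(\varepsilon_k)$ as $k\to\infty$.

Put $B=B(0,x_*+s/4)$. The $C^1$ norm of $P$ on $B$ is $O(\varepsilon_k)$. Fix $m$ such that $A=f^{-m}(\mathbb D)$ has closure in $B$. Fix a smooth function $\xi$, equal to $1$ on $\psi_1(\overline A)$ and compactly supported in $A\cap\psi_1(B)$.

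For large $k$, the map $Q_0=\mathrm{id}+\xi\cdot(P\circ f)$ is a diffeomorphism of $\mathbb C$ with dilatation $1+O(\varepsilon_k)$. It is the identity off a compact subset of $A$, and $Q_0\psi_i=\tilde\psi_i$ on $A$. Define inductively
$$Q_{j+1}=\tilde\psi_iQ_jf\ \text{ on }\psi_i(A)\quad(i=0,1),\qquad Q_{j+1}=Q_0\ \text{ elsewhere}.$$
These are homeomorphisms with the same dilatation bound. They converge uniformly, because the $\tilde\psi_i$ are contractions. The limit is a quasiconformal conjugacy near $J$ that extends $h_P$. Hence $d_T(h_P)=O(\varepsilon_k)$, which tends to $0$.

On the other hand, the claim forces $C_3\tau\ge t_k(x_*+s)^k$. The ratio of this lower bound to $\varepsilon_k$ tends to infinity. So no estimate $\tau\le C\,d_T$ is possible.

**Part 2.** Given $N$ cycles, restrict to polynomials $P$ of degree at most $N+1$. Those allowed above form an open norm ball in $\mathbb C^{N+1}$. The $N$ multipliers of $g_P$ are holomorphic functions of $P$.

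The locus where they equal the multipliers of $f$ is an analytic subset of this ball. It contains $0$ and has dimension at least one there. A compact analytic subset of a domain in $\mathbb C^{N+1}$ is finite, so this locus is not compact. It therefore contains some $P$ with $\|P\|\ge1/200$.

The maximum principle for $P(z)/z^{N+1}$ on $\{|z|\ge s\}$ gives
$$\sup_{B(0,s)}|P|\ge\frac{(s/2)^{N+1}}{200}.$$
By the claim, $\tau>e^{-C'N}$ for a suitable $C'$ independent of $N$ and of the cycles. ∎
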